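\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[british]{babel}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\In}{\subseteq}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title[A short proof of the existence of $F$-designs]{A short proof of the existence of hypergraph $F$-designs for arbitrary $F$}
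\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Glock, K\"uhn, Lo and Osthus proved that, for every $r$-uniform hypergraph $F$, a large typical $r$-uniform hypergraph has an $(F,\lambda)$-design whenever it satisfies the necessary divisibility conditions. We give a short proof of this theorem, with its original constants and for $\lambda$ up to linear in the number of vertices. The only substantial result we quote is a standard form of the R\"odl nibble.

There are two main simplifications. Firstly, we confine the leftover to a blow-up of a hypergraph of constant size, whose symmetries make all divisible leftovers easy to generate. Secondly, the absorber is assembled from one explicit gadget, indexed by the vertices of a cube. The same proof extends the minimum degree theorem of Glock, K\"uhn, Lo and Osthus from weakly regular $F$ to all $F$.
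\end{abstract}

\maketitle

\section{Introduction}

A design covers the edges of a large hypergraph evenly by copies of a small one. Counting gives some arithmetic obstructions to this, and the existence problem asks whether there are any others. In a quasirandom hypergraph there are none. The purpose of this paper is to give a simple proof of this fact.

\subsection{Background}
An \emph{$r$-graph} is a hypergraph whose edges all have size $r$. We identify it with its edge set. Let $F$ and $G$ be $r$-graphs, where $F$ has at least one edge. An \emph{$(F,\lambda)$-design} of $G$ is a set of distinct copies of $F$ in $G$ which covers each edge of $G$ exactly $\lambda$ times. For $\lambda=1$ we speak of an \emph{$F$-decomposition}. Steiner systems are the case in which $\lambda=1$ and both $F$ and $G$ are complete.

For complete $G$, the existence problem was solved by Kirkman~\cite{Ki} for triangles and by Wilson~\cite{W76} for all graphs $F$. R\"odl~\cite{Ro} constructed approximate Steiner systems, and Keevash~\cite{Ke1} constructed exact ones. Glock, K\"uhn, Lo and Osthus~\cite{GKLO} then dealt with arbitrary $r$-graphs $F$ by iterative absorption (see also~\cite{Ke2}).

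For complete $F$, two shorter proofs have since appeared. One is by Delcourt and Postle~\cite{DP}, and can be combined with the absorbers of Delcourt, Kelly and Postle~\cite{DKP}. The other, which is the simplest we know of, is by Keevash~\cite{Ke3}. It is written for Steiner systems, with the remark that the method extends to typical hosts and general $F$. We compare these proofs with ours in Section~\ref{sec:outline}.

\subsection{$F$-designs in quasirandom hypergraphs}
For $S\In V(G)$, let $G(S):=\{e\sm S: S\In e\in G\}$. If $|S|=r-1$, we regard $G(S)$ as a set of vertices, the \emph{neighbours} of $S$. Put
\[
d_i:=\gcd\{|F(S)|: S\In V(F),\ |S|=i\}\qquad(0\le i\le r),
\]
so that $d_r=1$. We call $G$ \emph{$(F,\lambda)$-divisible} if $d_{|S|}$ divides $\lambda|G(S)|$ whenever $|S|<r$. This is clearly necessary for an $(F,\lambda)$-design to exist. An $r$-graph on $n$ vertices is \emph{$(c,h,p)$-typical} if, for each $k\le h$, any $k$ distinct $(r-1)$-sets have $(1\pm c)p^kn$ common neighbours. The following is Theorem~1.1 of~\cite{GKLO}.

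\begin{theorem}[$F$-designs in typical hypergraphs]\label{thm:typical}
Let $f>r\ge1$, $q:=2f\cdot f!$ and $h:=2^r\binom{q+r}{r}$. Let $c,p\in(0,1]$ satisfy $c\le 0.9(p/2)^h/(q^r4^q)$. Then there are $n_0$ and $\gamma>0$ with the following property. If $F$ is an $r$-graph on $f$ vertices, $n\ge n_0$ and $1\le\lambda\le\gamma n$, then every $(F,\lambda)$-divisible $(c,h,p)$-typical $r$-graph on $n$ vertices has an $(F,\lambda)$-design.
\end{theorem}

Our proof only needs $h\ge 2^r\binom{f^2}{r}$ and $c\le p^h/32^f$.

\subsection{$F$-designs in hypergraphs of large minimum degree}
Let $\delta(G)$ and $\Delta(G)$ be the smallest and the largest number of neighbours of an $(r-1)$-set.

\begin{theorem}[$F$-designs in hypergraphs of large minimum degree]\label{thm:mindeg}
Let $f>r\ge 1$ and $c:=1/\big(4\cdot 6^r\binom fr^2\big)$. Then there are $n_0$ and $\gamma>0$ with the following property. If $F$ is an $r$-graph on $f$ vertices, $n\ge n_0$ and $1\le\lambda\le\gamma n$, then every $(F,\lambda)$-divisible $r$-graph $G$ on $n$ vertices with $\delta(G)\ge(1-c)n$ has an $(F,\lambda)$-design.
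\end{theorem}

This contains Theorem~1.4 of~\cite{GKLO}, which has the smaller constant $r!/(3\cdot14^rf^{2r})$ and assumes that $\lambda=1$ and that $F$ is weakly regular. For cliques with $f$ large compared to $r$, Henderson and Postle~\cite{HP} have a much better bound.

\subsection{Outline of the paper}
Both theorems follow from Theorem~\ref{thm:main}, which is stated in Section~\ref{sec:rich}. Sections~\ref{sec:tools} and~\ref{sec:nibble} contain standard tools. These are proved here, except for the nibble (Theorem~\ref{thm:EGJ}). The new arguments are in Sections~\ref{sec:reserve} and~\ref{sec:absorbers}, and Section~\ref{sec:proofs} completes the proofs.

In~\cite{GKLO}, Theorem~\ref{thm:typical} is derived from a theorem on decompositions of `supercomplexes' into weakly regular $r$-graphs, which is formulated so as to allow induction on $r$. We neither use nor reprove that statement. Theorem~\ref{thm:main} takes its place.

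\section{Notation}

From now on we fix $f>r\ge1$, an $r$-graph $F$ on $f$ vertices and a set $V$ of $n$ vertices. We put
\[
D:=2^r\binom fr^2,\qquad \kappa:=6^r\binom fr,\qquad w:=f\binom fr+f,\qquad N:=d_0d_1\cdots d_{r-1}.
\]
A copy of $F$ has $f$ vertices, even if some are isolated. It need not be a subgraph of the host graph unless we say so. A family of copies of $F$ is \emph{$k$-thin} if every $r$-set is an edge of at most $k$ of them.

We regard $r$-sets, $r$-graphs and multi-$r$-graphs as integer vectors indexed by $r$-sets. The symbols $+$ and $-$ refer to these vectors, while $G\sm U$ is obtained from $G$ by deleting all edges of $U$. For a vector $L$, let $\deg_L(S):=\sum_{e\supseteq S}L(e)$. We call $L$ \emph{divisible} if $d_{|S|}$ divides $\deg_L(S)$ whenever $|S|\le r$. The divisible vectors form a group. It contains all copies of $F$, and it contains $Ne$ for every $r$-set $e$. For a multi-$r$-graph $M$ on $V$, the maximum degree $\Delta(M)$ counts multiplicities. Note that
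\begin{equation}\label{eq:degrees}
\deg_M(S)\le\Delta(M)\,n^{r-1-|S|}\qquad\text{whenever }|S|<r.
\end{equation}

We write $x\ll y$ if $x>0$ is sufficiently small in terms of $y$, and longer hierarchies are chosen from right to left. A quantity is \emph{bounded} if it is at most a function of $f$ alone. The constants implicit in $\cO(\cdot)$ may depend on all fixed parameters, but not on $n$.

\section{Outline of the methods}\label{sec:outline}

\subsection{Absorption with a reserve}
We follow the scheme of Delcourt and Postle~\cite{DP}, which is also used in~\cite{Ke3}. We set aside a sparse \emph{reserve} $R\In G$ and a sparse \emph{absorber} $A\In G$ such that $A\cup L$ has an $F$-decomposition for every divisible $L\In R$. The nibble covers almost all other edges. The few which it misses are covered greedily using $R$, and $A$ absorbs the rest of $R$. The difficulty lies entirely in finding $A$, and this has two parts.

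\subsection{Generating the leftovers}
The first part is to find a sparse and thin family $\cQ$ of copies of $F$ whose integer span contains every divisible $L\In R$. This is Keevash's `integral absorber'~\cite{Ke1,Ke3}. In~\cite{DP} the corresponding role is played by `refiners', which are built by induction on $r$ along a vortex.

Those constructions work for an arbitrary sparse $R$. Our main observation is that the problem becomes easy if we choose $R$ inside a blow-up $Y$ of a hypergraph of constant size. A few explicit octahedra then generate all but $\cO(n^{r-1})$ dimensions. A greedy choice generates almost all of the remaining relations. Since $Y$ has many automorphisms, boundedly many random images of the greedy choice generate all of them.

Growing a chain of subgroups greedily, permuting it at random and reducing coefficients modulo $N$ are ideas from~\cite{Ke3}, which builds on~\cite{KSS}. What is gained here is that the permutations fix $Y$, so the different images can simply be added together. Octahedra go back to~\cite{GJ,GLL}. Products of differences of nearby vertices within the cells of a partition also appear in a recent construction of Steiner systems with $f=r+1$ by Cui et al.~\cite{Cui}.

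\subsection{Absorbers}
The second part is to turn integer combinations into decompositions. If $M$ is a large constant multiple of $\sum_{Q\in\cQ}Q$, then $M-L$ is a \emph{non-negative} combination of $\cQ$ for each divisible $L\In R$. However, $M$ is a multigraph and does not lie in $G$. So we represent each edge $x$ of $M$ by a subgraph $\nabla x$ of $G$ which forms a copy of $F$ together with $x$. This device is used in~\cite{GKLO} and~\cite{DP}. It remains to absorb $\bigcup_{x\in Q}\nabla x$ for a single copy $Q$ of $F$.

When $F$ is a clique, the exchange gadgets of~\cite{DKP,Ke3} are obtained by gluing together constructions over finite fields, and in~\cite{Ke3} they are applied in three successive rounds of splitting and elimination. We use one gadget, once. It is defined by a single formula and works for every $F$ (Lemma~\ref{lem:cube}). It is an iterated doubling of the kind used to study quasirandomness in~\cite{CHPS}. As in~\cite{HP}, we embed the gadget by supersaturation.

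Unlike~\cite{Ke3}, we do not include a proof of the nibble and do not estimate $n_0$.

\section{Decompositions of rich hypergraphs}\label{sec:rich}

We use only two properties of the host graph. An \emph{$s$-clique} of $G$ is an $s$-set all of whose $r$-subsets are edges.

\begin{defin}
An $r$-graph $G$ on $V$ is
\begin{itemize}
\item \emph{$\xi$-rich} if any family of at most $D$ sets of size $r-1$ has at least $\xi n$ common neighbours;
\item \emph{$(a,b,\eta)$-regular} if the number of $f$-cliques containing any given edge is $(a\pm\eta)n^{f-r}/(f-r)!$, and the number of $(f+r)$-cliques containing it is at least $bn^f/f!$.
\end{itemize}
\end{defin}

\begin{theorem}[Main decomposition theorem]\label{thm:main}
Let $1/n\ll\gamma\ll\xi,1/f$ and $a,b\in[\xi,1]$, and let $1\le\lambda\le\gamma n$. If $G$ is $\xi$-rich, $(a,b,b/(2\kappa))$-regular and $(F,\lambda)$-divisible, then $G$ has an $(F,\lambda)$-design.
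\end{theorem}

Both properties survive the deletion of a sparse graph.

\begin{fact}\label{fact:noise}
Let $\theta\ll\xi,1/f$ and $\Delta(U)\le\theta n$. If $G$ is $\xi$-rich, then $G\sm U$ is $\xi/2$-rich. If $G$ is $(a,b,b/(2\kappa))$-regular with $b\ge\xi$, then $G\sm U$ is $(a,3b/4,3b/(4\kappa))$-regular.
\end{fact}

\begin{proof}
A common neighbourhood loses at most $D\theta n$ vertices. Now let $e\in G\sm U$. By~\eqref{eq:degrees}, at most $\theta n^{r-|S|}$ edges of $U$ meet $e$ in a given set $S\subsetneq e$. Each of them lies in at most $n^{s-2r+|S|}$ of the $s$-sets containing $e$. So $e$ loses at most $2^r\theta n^{s-r}$ of its $s$-cliques.
\end{proof}

\section{Tools}\label{sec:tools}

\subsection{Integral decompositions}
Let $(u_1,v_1),\dots,(u_j,v_j)$ be disjoint pairs of vertices. The \emph{$j$-octahedron} $O=\prod_{i}(u_i-v_i)$ is the vector on $j$-sets obtained by expanding the product and reading monomials as sets. Its \emph{edges} are the $2^j$ sets which occur. All its degrees on sets of size less than $j$ are zero.

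\begin{fact}\label{fact:oct}
Let $j\le r$ and let $Q$ be a copy of $F$ which contains all the $u_i$ and none of the $v_i$. For $I\In[j]$, obtain $Q_I$ from $Q$ by replacing $u_i$ with $v_i$ for each $i\in I$. Let $L:=\sum_I(-1)^{|I|}Q_I$. Then $\deg_L(S)=0$ if $|S|<j$, and $\deg_L(S)=\deg_Q(\{u_1,\dots,u_j\})\,O(S)$ if $|S|=j$.
\end{fact}

\begin{proof}
If $S$ misses the $i$th pair, then the contributions of $I$ and $I\triangle\{i\}$ cancel. If $|S|\le j$ and $S$ meets every pair, then $S$ is an edge of $O$ and lies in $V(Q_I)$ for exactly one $I$.
\end{proof}

The next lemma is due to Wilson~\cite{W99} (see also~\cite{GJ}). We include the short proof.

\begin{lemma}\label{lem:integral}
If $|Z|\ge f+r$, then every divisible vector on $\binom Zr$ is an integer combination of copies of $F$ with vertices in $Z$.
\end{lemma}

\begin{proof}
Let $X$ be any finite set. Call an integer vector $L$ on $\binom Xj$ \emph{null} if its degrees on sets of size less than $j$ are zero. We first show, by induction on $j+|X|$, that such an $L$ is an integer combination of $j$-octahedra in $X$. This is trivial if $j=0$. If $|X|<2j$, then inclusion--exclusion gives $L(e)=\sum_{S\In X\sm e}(-1)^{|S|}\deg_L(S)=0$ for all $e$. Otherwise fix $u\in X$. The link $e\mapsto L(e\cup\{u\})$ is null, so it is a combination of $(j-1)$-octahedra $O$ in $X\sm\{u\}$. For each such $O$, pick $v\in X\sm\{u\}$ outside $O$ and subtract the corresponding multiple of $(u-v)O$ from $L$. This leaves a null vector on $X\sm\{u\}$, to which induction applies.

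Now let $L$ be divisible and let $0\le j\le r$. Suppose that the degrees of $L$ on sets of size less than $j$ are zero. By double counting, the vector $(\deg_L(S)/d_j)_{|S|=j}$ is null, so it is an integer combination of $j$-octahedra $O$. In Fact~\ref{fact:oct}, any $j$-subset of $V(F)$ can play the role of $\{u_1,\dots,u_j\}$. So by the definition of $d_j$, each $d_jO$ is the vector of degrees on $j$-sets of a combination of copies of $F$ in $Z$ whose degrees on smaller sets are zero. Subtracting these combinations makes the degrees of $L$ on $j$-sets zero as well. After doing this for $j=0,\dots,r$, we are left with the zero vector.
\end{proof}

\subsection{Rooted embeddings}
An \emph{extension} is a pair $(J,T)$ of $r$-graphs with $V(J)\In V\cap V(T)$ such that, for every $e\in T$, the set $e\cap V(J)$ is contained in an edge of $J$. The vertices in $V(T)\sm V(J)$ are \emph{new}. An \emph{embedding} is an injection $V(T)\to V$ which fixes $V(J)$ pointwise. We find all our gadgets by the usual random greedy algorithm (cf.~\cite{GKLO,Ke3}).

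\begin{lemma}\label{lem:embed}
Let $1/n\ll\theta\ll\beta,1/t,1/r$. For each $i\in[s]$, let $(J_i,T_i)$ be an extension with at most $t$ vertices, of which $v_i$ are new, and let $\Phi_i$ be a set of its embeddings. Suppose that $\Delta(\sum_iJ_i)\le\theta n$. Suppose also that, for each $i$ and each $r$-graph $U$ with $\Delta(U)\le\sqrt\theta n$, at least $\beta n^{v_i}$ of the $\phi\in\Phi_i$ satisfy $\phi(T_i)\cap U=\emptyset$. Then there are $\phi_i\in\Phi_i$ such that the graphs $\phi_i(T_i)$ are edge-disjoint and $\Delta(\bigcup_i\phi_i(T_i))\le\sqrt\theta n$.
\end{lemma}

\begin{proof}
Choose $\phi_1,\phi_2,\dots$ in turn, each uniformly among the members of $\Phi_i$ which avoid the union $U$ of the earlier images. Stop if $\Delta(U)>\sqrt\theta n$. Fix an $(r-1)$-set $S$. Let $X_i\le t$ be the degree of $S$ in $\phi_i(T_i)$, with $X_i:=0$ if we have stopped earlier.

Let $S_i:=S\cap V(J_i)$. If $X_i>0$, then $S_i$ lies in an edge of $J_i$, and each vertex of $S\sm S_i$ is the image of a new vertex. The latter holds for at most $t^{r-1}n^{v_i-|S\sm S_i|}$ embeddings. So whatever the earlier choices were, the conditional expectation of $X_i$ is at most
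\[
\mu_i:=t^r\beta^{-1}\deg_{J_i}(S_i)\,n^{|S_i|-r+1}.
\]
Grouping the indices $i$ according to $S_i$ and using~\eqref{eq:degrees}, we obtain $\sum_i\mu_i\le(2t)^r\beta^{-1}\theta n\le\mu:=\sqrt\theta n/2$. Since $\eul^x\le1+(\eul-1)x$ on $[0,1]$, it follows that $\mathbb E\exp(\sum_iX_i/t)\le\exp((\eul-1)\mu/t)$. By Markov's inequality, $\sum_iX_i>2\mu$ has probability at most $\exp((\eul-3)\mu/t)$. A union bound over $S$ finishes the proof.
\end{proof}

\section{Nibbles, boosting and greedy covers}\label{sec:nibble}

\subsection{The nibble}
We quote the following form of the nibble. A qualitatively similar result of Alon and Yuster~\cite{AY} is quoted for the same purpose in~\cite{GKLO}.

\begin{theorem}[Ehard, Glock and Joos~{\cite[Theorem~1.2]{EGJ}}]\label{thm:EGJ}
Let $\delta\in(0,1)$, $k\ge2$ and $\alpha:=\delta/(50k^2)$, and let $d$ be sufficiently large. Let $\cH$ be a $k$-graph with at most $\exp(d^{\alpha^2})$ edges, in which each vertex lies in at most $d$ edges and each pair of vertices lies in at most $d^{1-\delta}$ edges. Suppose we are given at most $\exp(d^{\alpha^2})$ functions $\omega\colon\cH\to\mathbb R_{\ge0}$, each with total weight $\omega(\cH)\ge d^{1+\delta}\max_{e\in\cH}\omega(e)$. Then $\cH$ has a matching $\cM$ such that $\omega(\cM)=(1\pm d^{-\alpha})\omega(\cH)/d$ for all these $\omega$.
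\end{theorem}

\subsection{Boosting}
To apply this we need more precise regularity than we have assumed. We obtain it by the boosting argument of~\cite{GKLO}, which uses local corrections from~\cite{BKLMO}.

\begin{lemma}[Boosted nibble lemma]\label{lem:nibble}
Let $1/n\ll\gamma\ll\eps\ll\xi,1/f$ and $a,b\in[\xi,1]$. Let $G$ be $(a,b,b/\kappa)$-regular and let $\cX$ be a $\gamma n$-thin family of copies of $F$. Then there are edge-disjoint copies of $F$ in $G$, none of them in $\cX$, such that the graph $L$ of uncovered edges satisfies $\Delta(L)\le\eps n$.
\end{lemma}

\begin{proof}
For an $(f+r)$-set $Z$, an $r$-set $e\In Z$ and an $f$-set $K\In Z$, define
\[
\psi_{e,Z}(K):=\sum_{S\In e\sm K}(-1)^{|S|}\binom{f-|S|}{r-|S|}^{-1}.
\]
Let $e'\In Z$ be an $r$-set and let $S\In e\sm e'$. Exactly $\binom{f-|S|}{r-|S|}$ of the $f$-sets $K$ satisfy $e'\In K\In Z\sm S$. Hence $\sum_{e'\In K\In Z}\psi_{e,Z}(K)=\sum_{S\In e\sm e'}(-1)^{|S|}$, which is $1$ if $e'=e$ and $0$ otherwise. Moreover, summing over $S\In Z\sm K$ first and writing $j=r-|S|$, we have
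\[
\sum_{e\In Z}|\psi_{e,Z}(K)|\le\sum_{j=0}^r\binom rj\frac{\binom{f+j}{j}}{\binom{f-r+j}{j}}\le\sum_{j=0}^r\binom rj\binom{r+j}{j}\le\sum_{j=0}^r\binom rj2^{r+j}=6^r.
\]

Let $\mu:=an^{f-r}/(f-r)!$. Let $k(e)$ and $z(e)$ be the numbers of $f$-cliques and $(f+r)$-cliques of $G$ containing $e$. Give each $f$-clique $K$ the weight
\[
y_K:=1+\sum_{Z\supseteq K}\ \sum_{e\In Z}\frac{\mu-k(e)}{z(e)}\,\psi_{e,Z}(K),
\]
where $Z$ ranges over $(f+r)$-cliques. Then $\sum_{K\supseteq e}y_K=\mu$ for every $e\in G$. Also $y_K\in[0,2]$, because
\[
|y_K-1|\le\frac{n^r}{r!}\cdot\frac{(b/\kappa)n^{f-r}/(f-r)!}{bn^f/f!}\cdot6^r=1.
\]

Let $\tau\ge1$ be the number of copies of $F$ on a given $f$-set which have a given $r$-subset as an edge. For each $f$-clique $K$, select each copy of $F$ on $K$ which is not in $\cX$ with probability $y_K/2$, all independently. The expected number of selected copies through an edge lies between $\tau\mu/2-\gamma n$ and $\tau\mu/2$. Put $d:=(1+\eps/8)\tau\mu/2$. By Chernoff's bound, there is an outcome in which each edge lies in at least $(1-\eps/2)d$ and at most $d$ selected copies.

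Let $\cH$ be the $(|F|+1)$-graph which has one edge for each selected copy $Q$, consisting of the edges of $Q$ and a dummy vertex private to $Q$. Take $\delta:=1/(2f)$. As $d$ has order $n^{f-r}$, any two vertices of $\cH$ lie in $\cO(n^{f-r-1})\le d^{1-\delta}$ edges. For each $(r-1)$-set $S$ with $|G(S)|\ge\eps n$, define $\omega_S(Q):=\deg_Q(S)\le f$. Then $\omega_S(\cH)\ge(1-\eps/2)d|G(S)|\ge fd^{1+\delta}$. Theorem~\ref{thm:EGJ} now gives edge-disjoint selected copies which cover at least $(1-\eps)|G(S)|$ edges at each such $S$.
\end{proof}

\subsection{Greedy covers}
In the following corollary, parallel edges of $M$ count as different edges.

\begin{cor}\label{cor:cover}
Let $1/n\ll\gamma,\theta\ll\xi,1/f$. Let $G$ be $\xi$-rich, let $M$ be a multi-$r$-graph on $V$ with $\Delta(M)\le\theta n$, and let $\cX$ be a $\gamma n$-thin family of copies of $F$. Then each edge $x$ of $M$ is an edge of a copy $F_x\notin\cX$ of $F$ such that the graphs $\nabla x:=F_x-x$ are edge-disjoint subgraphs of $G\sm M$, and their union $\nabla M$ satisfies $\Delta(\nabla M)\le\sqrt\theta n$.
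\end{cor}

\begin{proof}
Let $J_x$ be the single edge $x$. Obtain $T_x$ by extending $x$ to a copy of $F$ with $f-r$ new vertices and then deleting $x$. If $\Delta(U)\le\sqrt\theta n$, then $G\sm(M\cup U)$ is $\xi/2$-rich by Fact~\ref{fact:noise}. Each new vertex lies in at most $D$ edges. So by choosing the new vertices one at a time, we find at least $(\xi n/3)^{f-r}$ embeddings of $T_x$ into this graph. At most $f!\gamma n$ of them give a member of $\cX$. Now apply Lemma~\ref{lem:embed}, with $\Phi_x$ the set of embeddings into $G\sm M$ which do not give a member of $\cX$.
\end{proof}

If $M$ is simple, then the copies $F_x$ are distinct, since each has exactly one edge in $M$.

\section{The reserve}\label{sec:reserve}

In this section we construct the reserve $R$, together with a family $\cQ$ which generates its divisible subgraphs. The members of $\cQ$ need not lie in $G$.

\begin{lemma}[Reserve lemma]\label{lem:reserve}
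Let $1/n\ll\zeta\ll\theta\ll1/C\ll\xi,1/f$, where $C$ is an integer, and let $G$ be $\xi$-rich. Then there are a $\zeta$-rich $R\In G$ and a $C$-thin family $\cQ$ of copies of $F$ on $V$ such that the following hold.
\begin{enumerate}
\item[(i)] The union $B$ of the members of $\cQ$ contains $R$, and $\Delta(B)\le\theta n$.
\item[(ii)] Every divisible $L\In R$ can be written as $\sum_{Q\in\cQ}c_QQ$ with integers $|c_Q|\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho:=\theta^4$ and choose $m$ with $\zeta\ll1/m\ll\rho$. We will take $\cQ$ to be the family of all copies of $F$ inside certain sets of bounded size, which we call \emph{boxes}.

\step{Step 1: A sparse blow-up.}
Form $Y_0$ by including each $r$-element multiset of `colours' from $[m]$ independently with probability $\rho/4$. Say that a colour \emph{completes} an $(r-1)$-element multiset if adding it gives a member of $Y_0$. Given at most $D$ such multisets, each colour which occurs in none of them completes them all with probability at least $(\rho/4)^D$, and these events are independent. So by Chernoff's bound and a union bound, we can fix $Y_0$ such that each multiset is completed by at most $\rho m/2$ colours, and any $D$ or fewer multisets are completed by a common colour.

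Now colour $V$ uniformly at random. By Chernoff's bound, we can fix a colouring in which all colour classes have size between $n/(2m)$ and $2n/m$, and any $D$ or fewer $(r-1)$-sets have at least $\xi n/(2m)$ common neighbours of each colour in $G$. Let $Y$ consist of all $r$-sets whose multiset of colours lies in $Y_0$, and let $R:=G\cap Y$. Then $\Delta(Y)\le\rho n$ and $R$ is $\zeta$-rich.

Let $\Lambda$ be the group of divisible vectors supported on $Y$. Call an $r$-octahedron \emph{good} if the two vertices of each pair have the same colour and one of its edges lies in $Y$. In that case all its edges lie in $Y$. Let $\Lambda_0\In\Lambda$ be the subgroup generated by the good octahedra and the vectors $Ne$ with $e\in Y$.

\step{Step 2: Boxes which generate $\Lambda_0$.}
Order each colour class. Call a good octahedron \emph{short} if the two vertices of each pair are fewer than $2r$ places apart. Every good octahedron is a sum of short ones. Indeed, write a factor $u_i-v_i$ as a telescoping sum along the colour class, skipping the other $2r-2$ vertices of the octahedron, and do this for $i=1,\dots,r$ in turn. In particular, each edge of $Y$ lies in some short octahedron. Up to sign, it lies in at most $(4r)^r$ of them.

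For each short octahedron $O$ (up to sign), let $J_O$ be the graph of its edges and let $X_O$ be a set of $f$ new vertices. Let $T_O$ consist of all $r$-sets which meet $X_O$ and lie in $e\cup X_O$ for some $e\in J_O$. We have $\Delta(\sum_OJ_O)\le(4r)^r\rho n\le\rho^{2/3}n$. If $\Delta(U)\le\rho^{1/3}n$, then we can embed $T_O$ into the complement of $U$ with at least $n/2$ choices for each new vertex. So by Lemma~\ref{lem:embed} we may take $X_O\In V$ such that the $T_O$ are edge-disjoint and their union has maximum degree at most $\rho^{1/3}n$.

Let $\cZ_1$ be the family of all the $(f+r)$-sets $e\cup X_O$ with $e\in J_O$. Each $r$-set lies in at most $(4r)^r+2^r$ of these boxes. The copies of $F$ inside them generate every element of $\Lambda_0$. For short octahedra this follows from Fact~\ref{fact:oct} with $j=r$, and for the vectors $Ne$ it follows from Lemma~\ref{lem:integral}.

\step{Step 3: Boxes which generate the rest of $\Lambda$.}
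For a $w$-set $W\In V$, let $\Lambda_W$ consist of those vectors in $\Lambda$ which are supported on $\binom W r$. We make two observations.

Firstly, \emph{$\Lambda_0$ has index at most $N^{rmn^{r-1}}$ in $\Lambda$.} To see this, let $V_0$ consist of $r$ vertices of each colour. An edge of $Y$ which avoids $V_0$ lies in a good octahedron all of whose other edges meet $V_0$. So $\bZ^Y/\Lambda_0$ is generated by the at most $rmn^{r-1}$ edges of $Y$ which meet $V_0$, and each of these has order dividing $N$.

Secondly, \emph{the groups $\Lambda_W$ generate $\Lambda$.} Since $Y$ is $\zeta$-rich, each $r$-set $e\notin Y$ is an edge of a copy $F_e$ of $F$ whose other edges lie in $Y$. Define a linear map $\pi$ into $\bZ^Y$ by $\pi(e):=e-F_e$ for $e\notin Y$ and $\pi(e):=e$ for $e\in Y$. If $Q$ is a copy of $F$, then $\pi(Q)$ is divisible and involves at most $w$ vertices, so it lies in some $\Lambda_W$. By Lemma~\ref{lem:integral}, any $L\in\Lambda$ is an integer combination $\sum c_QQ$ of copies of $F$, and then $L=\pi(L)=\sum c_Q\pi(Q)$.

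Now choose $w$-sets $W_1,W_2,\dots$ greedily. At any stage, call a $w$-set \emph{blocked} if it contains an $r$-set which lies in a chosen set, or an $(r-1)$-set which lies in at least $\sqrt n$ chosen sets. For as long as possible, choose an unblocked $W_k$ with $\Lambda_{W_k}\not\In\Lambda_0+\sum_{i<k}\Lambda_{W_i}$. Each step at least halves the index of this sum in $\Lambda$, so we stop after $\cO(n^{r-1})$ steps. At the end, the number of blocked sets is
\[
\cO(n^{r-1}\cdot n^{w-r})+\cO(n^{r-3/2}\cdot n^{w-r+1})=\cO(n^{w-1/2}),
\]
and every unblocked $W$ satisfies $\Lambda_W\In\Lambda_0+\sum_k\Lambda_{W_k}$.

Let $\sigma$ be a uniformly random colour-preserving permutation of $V$. It preserves $Y$, $\Lambda$ and $\Lambda_0$. So $\Lambda_W\In\Lambda_0+\sum_k\Lambda_{\sigma W_k}$ whenever $\sigma^{-1}W$ is unblocked. For any fixed $W$, the set $\sigma^{-1}W$ is uniformly distributed on an orbit whose size has order $n^w$. It is therefore blocked with probability $\cO(n^{-1/2})$. Take $2w+1$ independent such permutations $\sigma_j$. By a union bound over the at most $n^w$ sets $W$, there is an outcome in which for every $W$ some $\sigma_j^{-1}W$ is unblocked. Let $\cZ_2$ be the family of all the sets $\sigma_jW_k$. By the second observation,
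\begin{equation}\label{eq:generate}
\Lambda=\Lambda_0+\sum_{Z\in\cZ_2}\Lambda_Z.
\end{equation}
Each $r$-set lies in at most $2w+1$ members of $\cZ_2$, and each $(r-1)$-set lies in $\cO(\sqrt n)$ of them.

\step{Step 4: Bounding the coefficients.}
Let $\cQ$ be the family of all copies of $F$ whose vertex set lies in a box from $\cZ_1\cup\cZ_2$. Each box has between $f+r$ and $w$ vertices, and each $r$-set lies in boundedly many boxes. So each $r$-set is an edge of boundedly many members of $\cQ$, and in particular $\cQ$ is $C$-thin. The graph $B$ consists of all $r$-subsets of boxes. Thus $Y\In B$ and $\Delta(B)\le\rho n+\rho^{1/3}n+\cO(\sqrt n)\le\theta n$, which proves~(i).

Let $L\In R$ be divisible. By~\eqref{eq:generate}, Step~2 and Lemma~\ref{lem:integral}, $L$ is an integer combination of $\cQ$. Reducing the coefficients modulo $N$, we obtain
\[
L=\sum_{Q\in\cQ}c'_QQ+\sum_{e\in B}k_eNe
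\]
with $0\le c'_Q<N$ and integers $k_e$. Comparing entries shows that the $k_e$ are bounded. For each $e\in B$, use Lemma~\ref{lem:integral} to express $Ne$ by copies of $F$ in a box containing $e$. Up to isomorphism this problem has boundedly many instances, so we can do so with bounded coefficients. A given $Q$ is used only for those $e$ which share a box with it, and there are boundedly many of these. Substituting gives~(ii).
\end{proof}

\section{Absorbers}\label{sec:absorbers}

The aim of this section is to prove the following.

\begin{lemma}[Absorbing lemma]\label{lem:absorb}
Let $1/n\ll\zeta\ll\rho\ll1/C\ll\xi,1/f$ and let $G$ be $\xi$-rich. Then there are edge-disjoint $R,A\In G$ and a $C$-thin family $\cA$ of copies of $F$ in $G$ such that $R$ is $\zeta$-rich, $\Delta(A\cup R)\le\rho n$, and $A\cup L$ has a decomposition into members of $\cA$ for every divisible $L\In R$.
\end{lemma}

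\subsection{The cube}
Suppose that $H$ becomes $F$-decomposable when we add a copy $Q$ of $F$. Then $Q$ is an absorber for $H$, but in our application its edges will not be available. The next lemma replaces $Q$ by an absorber which can be placed in many ways.

\begin{lemma}[Cube lemma]\label{lem:cube}
Let $1/n\ll\beta,1/t\ll\xi,1/f$. Let $J$ be an $F$-decomposable $r$-graph with $V(J)\In V$, $|V(J)|\le w$ and $|J|\le\binom fr^2$. Let $Q\In J$ be a copy of $F$ and let $H:=J\sm Q$. Then there is an extension $(J,T)$ with at most $t$ vertices such that the following hold.
\begin{enumerate}
\item[(i)] $T$ has no edge inside $V(J)$, and both $T$ and $T\cup H$ have an $F$-decomposition.
\item[(ii)] If $G$ is $\xi$-rich, then at least $\beta n^{\ell}$ embeddings map $T$ into $G$, where $\ell$ is the number of new vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
For each vertex $v\in V(J)$ and each set of edges $I\In H$, define a vertex
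\[
v^I:=\big(v,\{g\in I: v\notin g\}\big).
\]
We say that $v^I$ lies \emph{over} $v$, and we identify $v^\emptyset$ with $v$. The map $v\mapsto v^I$ takes $e\in J$, $H$, $Q$ and $J$ to copies $e^I$, $H^I$, $Q^I$ and $J^I$. Let
\[
T:=\Big(\bigcup_{I\In H}J^I\Big)\sm J,
\]
with all the $v^I$ as its vertices. Since $e^I\cap V(J)\In e$, the pair $(J,T)$ is an extension, and every edge of $T$ contains a new vertex.

The union of the second coordinates of the vertices in $e^I$ is $I\sm\{e\}$. Conversely, $e^I$ depends only on $e$ and $I\sm\{e\}$. Therefore
\[
e^I=g^{I'}\quad\Longleftrightarrow\quad e=g\ \text{ and }\ I\sm\{e\}=I'\sm\{e\}.
\]
So the $Q^I$ are edge-disjoint from each other and from all the $H^{I'}$. Moreover, for $e\in H$ the edge $e^I$ lies in exactly two of the $H^{I'}$, one with $|I'|$ even and one with $|I'|$ odd. Hence we have the edge-disjoint unions
\[
T=\bigcup_{I\ne\emptyset,\ |I|\text{ even}}J^I\ \cup\bigcup_{|I|\text{ odd}}Q^I,
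\qquad
T\cup H=\bigcup_{|I|\text{ odd}}J^I\ \cup\bigcup_{I\ne\emptyset,\ |I|\text{ even}}Q^I.
\]
As $J$ and $Q$ are $F$-decomposable, this proves~(i).

For~(ii), let $s:=|V(J)|$ and $k:=2^{|H|}$. Call an injection $v\mapsto v'$ from $V(J)$ to $V\sm V(J)$ a \emph{twinning} if, for each $e\in J$, replacing any non-empty set of vertices $v\in e$ by their images $v'$ gives an edge of $G$. Each $v'$ is involved in at most $2^{r-1}|J|\le D$ of these requirements. So by choosing the $v'$ one at a time, we find at least $(\xi n/2)^s$ twinnings.

Consider arrays $(y_{v,i})$ of vertices of $V$, indexed by $v\in V(J)$ and $i\in[k]$, such that every choice of one entry for each $v$ gives a twinning. By Jensen's inequality, passing from one entry to $k$ independent entries for a single $v$ turns a proportion $\alpha$ of valid choices into a proportion at least $\alpha^k$ (cf.~\cite{Er}). Doing this for each $v$ in turn shows that there are at least $(\xi/2)^{sk^s}n^{sk}$ such arrays. Only $\cO(n^{sk-1})$ of them have a repeated entry. For each of the others, send the new vertices over $v$ to distinct entries among $y_{v,1},\dots,y_{v,k}$ by a fixed rule. This embeds $T$ into $G$. Each embedding arises from at most $n^{sk-\ell}$ arrays, which proves~(ii).
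\end{proof}

\subsection{Proof of the Absorbing lemma}

\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
Choose $\theta$ and an integer $C_0$ with $\zeta\ll\theta\ll\rho\ll1/C\ll1/C_0\ll\xi,1/f$. Let $R$, $\cQ$ and $B$ be given by Lemma~\ref{lem:reserve}, with $C_0$ in place of $C$. Let $M$ be the multigraph $C_0\sum_{Q\in\cQ}Q$. We refer to its edges as \emph{tokens}. Each edge of $B$ carries at least one and at most $C_0^2$ tokens, so $\Delta(M)\le\theta^{1/2}n$. Corollary~\ref{cor:cover} gives a copy $F_x=x+\nabla x$ of $F$ for each token $x$, where the $\nabla x$ are edge-disjoint subgraphs of $G\sm B$ and $\Delta(\nabla M)\le\theta^{1/4}n$.

A \emph{lift} $P$ consists of some $Q\in\cQ$ and a choice of one token on each edge of $Q$. Each token belongs to at most $C_1:=C_0^{2|F|+1}$ lifts. For a lift $P$ of $Q$, let
\[
H_P:=\bigcup_{x\in P}\nabla x\qquad\text{and}\qquad J_P:=Q\cup H_P.
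\]
Then $J_P$ is the edge-disjoint union of the $F_x$ with $x\in P$. So Lemma~\ref{lem:cube}, with $\xi/2$ in place of $\xi$, gives an extension $(J_P,T_P)$. We have $\Delta(\sum_PJ_P)\le C_1\Delta(M+\nabla M)\le\theta^{1/5}n$. If $\Delta(U)\le\theta^{1/10}n$, then $G\sm(B\cup\nabla M\cup U)$ is $\xi/2$-rich by Fact~\ref{fact:noise}. So by Lemmas~\ref{lem:cube}(ii) and~\ref{lem:embed}, we may take the $T_P$ to be edge-disjoint subgraphs of $G\sm(B\cup\nabla M)$ whose union has maximum degree at most $\theta^{1/10}n$. Let
\[
A:=\nabla M\cup\bigcup_PT_P.
\]
Then $A$ is edge-disjoint from $R$, and $\Delta(A\cup R)\le\rho n$. For each lift $P$, fix $F$-decompositions of $T_P$ and of $T_P\cup H_P$. Let $\cA$ consist of their members and of the copies $F_x$ for all tokens $x$ on edges of $R$. Every edge lies in at most $C_1+1\le C$ members of $\cA$.

Let $L\In R$ be divisible. For each edge of $L$, pick one token $x$ on it and use the copy $F_x$. This covers $L$ and the corresponding graphs $\nabla x$. By Lemma~\ref{lem:reserve}(ii), the remaining tokens form the multigraph
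\[
M-L=\sum_{Q\in\cQ}(C_0-c_Q)Q,
\]
in which all coefficients are non-negative. So these tokens can be partitioned into lifts. For each lift $P$ in this partition, use the decomposition of $T_P\cup H_P$. For every other lift $P$, use the decomposition of $T_P$. Each edge of $A\cup L$ is now covered exactly once.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\subsection{Main decomposition theorem}
We cover the $\lambda$ layers of $\lambda G$ one after another, passing the leftover of each layer on to the next. The absorber is used only once, at the end.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose constants with
\[
1/n\ll\gamma\ll\eps\ll\zeta\ll\rho\ll1/C\ll\xi,1/f,
\]
and let $R$, $A$ and $\cA$ be given by Lemma~\ref{lem:absorb}. Let $G_i:=G$ for $i<\lambda$ and $G_\lambda:=G\sm(A\cup R)$. Whenever we apply Corollary~\ref{cor:cover} or Lemma~\ref{lem:nibble}, we let $\cX$ consist of $\cA$ and all copies of $F$ chosen so far. No edge will be covered more than $\lambda$ times, so $\cX$ is always $2\gamma n$-thin.

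Let $L_0:=\emptyset$. For $i=1,\dots,\lambda$ in turn, suppose that we have $L_{i-1}\In G$ with $\Delta(L_{i-1})\le\eps n$. By Fact~\ref{fact:noise}, $G_i$ is $\xi/2$-rich. So Corollary~\ref{cor:cover} gives copies of $F$ with sum $L_{i-1}+U_i$, where $U_i\In G_i$ and $\Delta(U_i)\le\sqrt\eps n$. By Fact~\ref{fact:noise} again, $G_i\sm U_i$ is $(a,3b/4,3b/(4\kappa))$-regular. So Lemma~\ref{lem:nibble} gives copies of $F$ which cover $G_i\sm U_i$ apart from a subgraph $L_i$ with $\Delta(L_i)\le\eps n$. The copies chosen up to this point have sum $G_1+\dots+G_i-L_i$.

After the last round, this sum is $\lambda G-A-R-L_\lambda$. Since $R$ is $\zeta$-rich, Corollary~\ref{cor:cover} allows us to cover $L_\lambda$ using edges of $R$. The sum of all chosen copies is then $\lambda G-A-L$ for some $L\In R$. The vector $\lambda G$ is divisible by assumption, and $A$ is divisible because it has an $F$-decomposition (take the empty graph in Lemma~\ref{lem:absorb}). Hence $L$ is divisible, and $A\cup L$ has a decomposition into members of $\cA$. None of these has been chosen before. Adding them gives an $(F,\lambda)$-design of $G$.
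\end{proof}

\subsection{Proofs of Theorems~\ref{thm:typical} and~\ref{thm:mindeg}}
In both cases we count the $s$-cliques containing an edge by adding one vertex at a time. To extend a $k$-clique we need a common neighbour of $\binom k{r-1}$ sets, and $\sum_{k=r}^{s-1}\binom k{r-1}=\binom sr-1$.

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
Since $q\ge f^2$ and $q\ge4f$, we have $h\ge2^r\binom{f^2}{r}$ and $c\le p^h/32^f$. As $\binom{f^2}r\ge\binom fr^2$ and $f^2\ge f+r$, it follows that $h\ge D$ and $h\ge\binom{f+r}r$. So the given $r$-graph $G$ is $\xi$-rich for $\xi:=p^h/2$. Moreover, for $s\in\{f,f+r\}$ and large $n$, the number of $s$-cliques containing any given edge is
\[
(1\pm2c)^{s-r}\,p^{\binom sr-1}\frac{n^{s-r}}{(s-r)!}=(1\pm2^{f+1}c)\,p^{\binom sr-1}\frac{n^{s-r}}{(s-r)!}.
\]
Since $\kappa\le2^{4f-3}$, we have $2^{f+1}c\le p^h/(4\kappa)$. So $G$ is $(a,b,b/(2\kappa))$-regular with $a:=p^{\binom fr-1}$ and $b:=\xi$, and Theorem~\ref{thm:main} applies.
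\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mindeg}]
Since $Dc\le1/4$, the $r$-graph $G$ is $1/2$-rich. For $s\in\{f,f+r\}$ and large $n$, the number of $s$-cliques containing any given edge lies between $(1-\binom src)n^{s-r}/(s-r)!$ and $n^{s-r}/(s-r)!$. We have $\binom frc=1/(4\kappa)$ and $\binom{f+r}rc\le4^r\binom frc\le1/2$. So $G$ is $(1,1/2,1/(4\kappa))$-regular, and Theorem~\ref{thm:main} applies with $\xi:=1/2$.
\end{proof}

\end{document}
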